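\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Transitive triangles and independent triples --\\ a proof by seven squares}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $t(G)$ and $i(G)$ be the densities of transitive triangles and of independent triples in an $n$-vertex oriented graph $G$. Gilboa, Glebov, Hefetz, Linial and Morgenstern showed that $t(G)+i(G)\geq \frac19-o_n(1)$, using a flag algebra certificate that was found and verified by computer. We give a short proof that needs no computer. It counts a sum of seven squares with small integer coefficients in two ways. The same count gives the slightly stronger bound $\frac89t(G)+i(G)\geq\frac19-\frac{23}{18(n-3)}$.
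\end{abstract}

\section{Introduction}\label{sec:intro}

By a classical theorem of Goodman~\cite{goodman}, at least a $\frac14-o_n(1)$ fraction of the triples of vertices in an $n$-vertex graph are triangles or independent sets. Gilboa, Glebov, Hefetz, Linial and Morgenstern~\cite{GGHLM} found the corresponding constant for oriented graphs, when only transitive triangles are counted. This note gives a simpler proof of their result.

An \emph{oriented graph} is obtained from a finite simple graph by giving each edge one direction. Write $T_3(G)$ and $I_3(G)$ for the numbers of transitive triangles and of independent triples in an $n$-vertex oriented graph $G$, and put $t(G)=T_3(G)/\binom n3$ and $i(G)=I_3(G)/\binom n3$. Let $\tau(n)$ be the least value of $t(G)+i(G)$ over all such $G$. The main theorem of~\cite{GGHLM} says that $\tau(n)\to\frac19$. We prove it in the following form.

\begin{theorem}\label{main}
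Every oriented graph $G$ on $n\geq4$ vertices satisfies
\begin{equation}\label{eq:main}
t(G)+i(G)\;\geq\;\frac89\,t(G)+i(G)\;\geq\;\frac19-\frac{23}{18(n-3)}.
\end{equation}
Moreover, $\lim_{n\to\infty}\tau(n)=\frac19$.
\end{theorem}

The upper bound on $\tau(n)$ comes from the construction in~\cite{GGHLM}.

\begin{observation}\label{obs:blowup}
Split $n$ vertices as evenly as possible into sets $V_0,V_1,V_2$, and let $\mathcal B_n$ consist of all edges from $V_0$ to $V_1$, from $V_1$ to $V_2$ and from $V_2$ to $V_0$. Then $t(\mathcal B_n)+i(\mathcal B_n)\to\frac19$.
\end{observation}

\begin{proof}
All triangles of $\mathcal B_n$ are cyclic. A triple is independent exactly when it lies inside one part, and the proportion of such triples tends to $3\cdot(\frac13)^3$.
\end{proof}

To our knowledge, the only earlier proof of the lower bound is the one in~\cite{GGHLM}. It uses Razborov's flag algebras~\cite{razborov}. Its certificate is a matrix over $\mathbb Q(\sqrt2,\sqrt3)$ with blocks of orders $1$, $6$ and $8$, obtained by rounding the output of a semidefinite programming solver. A computer then confirms that the matrix is positive definite and satisfies $42$ inequalities. The case $t(G)=0$ also follows from a theorem on $K_4$-free graphs of Das, Huang, Ma, Naves and Sudakov~\cite{DHMNS} and of Pikhurko and Vaughan~\cite{PV}, again proved with flag algebras. We use none of these results.

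\subsection{The proof in outline}

For each pair of vertices we sort the other vertices by how they are attached to the pair, and write down a sum of squares in the sizes of the resulting classes. The total over all pairs is non-negative. On expanding the squares, this total becomes a sum over sets of four vertices, up to a term of lower order. We bound the contribution of each such set by the numbers of transitive triangles and independent triples in it.

This way of counting is the Cauchy--Schwarz method of~\cite{razborov}. From~\cite{GGHLM} we take the choice of pairs and $4$-vertex sets, and the insight that the squares must vanish on $\mathcal B_n$ even after an edge is deleted. What is new is the choice of squares. They are so sparse that all the arithmetic fits into one small table, and so the semidefinite program, the projection, the rounding and the computer verification all disappear.

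\medskip
Section~\ref{sec:squares} defines the squares, Section~\ref{sec:four} treats graphs on four vertices, and Section~\ref{sec:proof} deduces Theorem~\ref{main}. Section~\ref{sec:concluding} explains where the coefficients come from.

\section{Seven squares}\label{sec:squares}

Let $G$ be an oriented graph and let $e=\{x,y\}$ be a pair of distinct vertices. We partition the vertices $u\notin e$ into classes, and use the same symbol for a class and for its size. The class $O$ always consists of the vertices adjacent to neither $x$ nor $y$.

\medskip\noindent\textbf{Non-edges.} If $x$ and $y$ are not adjacent, the other classes are as follows.
\begin{itemize}
\item $C^+$ and $C^-$ are the common out-neighbours and the common in-neighbours of $x$ and $y$.
\item For $v\in e$, the classes $P_v^+$ and $P_v^-$ are the out-neighbours and the in-neighbours of $v$ that are not adjacent to the other vertex of $e$.
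\item $M$ consists of the vertices $u$ with $x\to u\to y$ or $y\to u\to x$.
\end{itemize}
Put $\sigma=P_x^+-P_x^-+P_y^+-P_y^-$ and $\delta=P_x^++P_x^--P_y^+-P_y^-$, and let
\begin{equation}\label{eq:nonedge}
Q_e=4(2O-C^+-C^-)^2+(4C^+-4C^-+3\sigma)^2+5\sigma^2+9\delta^2.
\end{equation}

\medskip\noindent\textbf{Edges.} If $x$ and $y$ are adjacent, the other classes are as follows.
\begin{itemize}
\item A vertex adjacent to $v\in e$ but not to the other vertex of $e$ induces a path together with $e$. It belongs to $S_v$ (straight) if this is a directed path, and to $B_v$ (bent) otherwise.
\item $T$ and $Z$ consist of the vertices that form with $e$ a transitive triangle and a cyclic triangle, respectively.
\end{itemize}
Let
\begin{equation}\label{eq:edge}
Q_e=13(B_x-B_y)^2+6(S_x-S_y)^2+3(2O-S_x-S_y-2T)^2.
\end{equation}

Both forms are unchanged if we swap $x$ and $y$. They are also unchanged if we reverse all edges of $G$, since this only exchanges the superscripts $+$ and $-$.

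\begin{remark}
In $\mathcal B_n$, the non-empty classes are $O,C^+,C^-$ for a non-edge and $B_x,B_y,Z$ for an edge. If an edge $x\to y$ is deleted, the non-empty classes for the new non-edge are $P_x^+,P_y^-,M$. All these classes have size $n/3+O(1)$, so in each case the expressions being squared are bounded.
\end{remark}

\subsection{Scores}

Each class size is a sum of indicators. Expanding the squares therefore gives
\begin{equation}\label{eq:expand}
Q_e=\sum_{u\notin e}\,\sum_{w\notin e}s_e(u,w),
\end{equation}
where the \emph{score} $s_e(u,w)=s_e(w,u)$ depends only on the classes of $u$ and $w$. The non-zero scores are listed below, with $v\in e$ and with $\alpha,\beta\in\{+,-\}$ read as $\pm1$.
\[
\renewcommand{\arraystretch}{1.15}
\begin{array}{c|c}
\multicolumn{2}{c}{e\text{ is a non-edge}}\\ \hline
O,\ O & 16\\
O,\ C^\alpha & -8\\
C^\alpha,\ C^\beta & 16\alpha\beta+4\\
C^\alpha,\ P_v^\beta & 12\alpha\beta\\
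P_v^\alpha,\ P_v^\beta & 14\alpha\beta+9\\
P_x^\alpha,\ P_y^\beta & 14\alpha\beta-9
\end{array}
\qquad\qquad
\begin{array}{c|r@{\qquad}c|r}
\multicolumn{4}{c}{e\text{ is an edge}}\\ \hline
B_v,\ B_v & 13 & O,\ O & 12\\
B_x,\ B_y & -13 & T,\ T & 12\\
S_v,\ S_v & 9 & O,\ T & -12\\
S_x,\ S_y & -3 & O,\ S_v & -6\\
 & & T,\ S_v & 6\\
\multicolumn{4}{c}{}
\end{array}
\]
Note that no score exceeds $23$, and that the score is $0$ whenever $u$ or $w$ lies in $M$ or in $Z$.

\section{Graphs on four vertices}\label{sec:four}

In an oriented graph $H$ on four vertices, each pair $e$ leaves exactly two other vertices $u,w$. We call $s_e(u,w)$ the score of $e$, and write $s(H)$ for the sum of the scores of the six pairs.

For example, let $H$ be the path $1\to2\leftarrow3\to4$. The non-edges $\{1,3\}$, $\{1,4\}$ and $\{2,4\}$ see the classes $(C^+,P_3^+)$, $(P_1^+,P_4^-)$ and $(C^-,P_2^-)$, so they score $12$, $-23$ and $12$. The middle edge sees $(B_2,B_3)$ and scores $-13$. Each of the other two edges sees a bent vertex and a vertex of $O$, and scores $0$. Thus $s(H)=-12$.

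\begin{lemma}\label{lem:four}
Every oriented graph $H$ on four vertices satisfies
\begin{equation}\label{eq:four}
s(H)\leq 24\,T_3(H)+27\,I_3(H)-12.
\end{equation}
\end{lemma}

\begin{table}[t]
\centering
\small
\begin{tabular}{r|l|l|rrrrrr|r|r}
 & & & \multicolumn{6}{c|}{score of the pair} & & \\
 & shape & edges & $12$ & $13$ & $14$ & $23$ & $24$ & $34$ & $s(H)$ & bound\\ \hline
1 & empty & none & $16$ & $16$ & $16$ & $16$ & $16$ & $16$ & $96$ & $96$\\
2 & one edge & $12$ & $12$ & $0$ & $0$ & $0$ & $0$ & $16$ & $28$ & $42$\\
3 & matching & $12,34$ & $12$ & $5$ & $-23$ & $-23$ & $5$ & $12$ & $-12$ & $-12$\\ \hline
4 & $2$-edge path & $12,13$ & $0$ & $0$ & $23$ & $-8$ & $0$ & $0$ & $15$ & $15$\\
5 & & $21,13$ & $-6$ & $-6$ & $-5$ & $0$ & $0$ & $0$ & $-17$ & $15$\\ \hline
6 & $3$-edge star & $12,13,14$ & $13$ & $13$ & $13$ & $-8$ & $-8$ & $-8$ & $15$ & $15$\\
7 & & $21,13,14$ & $9$ & $0$ & $0$ & $0$ & $0$ & $-8$ & $1$ & $15$\\ \hline
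8 & $3$-edge path & $12,32,34$ & $0$ & $12$ & $-23$ & $-13$ & $12$ & $0$ & $-12$ & $-12$\\
9 & & $12,23,43$ & $-6$ & $0$ & $5$ & $0$ & $-12$ & $0$ & $-13$ & $-12$\\
10 & & $12,23,34$ & $-6$ & $0$ & $-23$ & $-3$ & $0$ & $-6$ & $-38$ & $-12$\\ \hline
11 & $4$-cycle & $12,32,34,14$ & $-13$ & $20$ & $-13$ & $-13$ & $20$ & $-13$ & $-12$ & $-12$\\
12 & & $12,23,43,14$ & $0$ & $0$ & $0$ & $0$ & $-12$ & $0$ & $-12$ & $-12$\\
13 & & $12,23,34,14$ & $0$ & $0$ & $-13$ & $-3$ & $0$ & $0$ & $-16$ & $-12$\\
14 & & $12,23,34,41$ & $-3$ & $0$ & $-3$ & $-3$ & $0$ & $-3$ & $-12$ & $-12$\\ \hline
15 & triangle & $12,23,31$ & $0$ & $0$ & $-5$ & $0$ & $-5$ & $-5$ & $-15$ & $-12$\\
16 & & $12,23,13$ & $-12$ & $-12$ & $23$ & $-12$ & $-5$ & $23$ & $5$ & $12$\\ \hline
17 & triangle and & $12,23,31,14$ & $0$ & $0$ & $0$ & $0$ & $-12$ & $0$ & $-12$ & $-12$\\
18 & pendant edge & $12,23,13,14$ & $0$ & $0$ & $13$ & $-12$ & $-12$ & $12$ & $1$ & $12$\\
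19 & & $12,23,13,24$ & $6$ & $-12$ & $0$ & $0$ & $0$ & $12$ & $6$ & $12$\\
20 & & $12,23,13,34$ & $-12$ & $6$ & $0$ & $6$ & $0$ & $9$ & $9$ & $12$
\end{tabular}
\caption{Oriented graphs on $\{1,2,3,4\}$ with at most four edges. In the list of edges, $ab$ means $a\to b$. The last column is the right-hand side of~\eqref{eq:four}.}
\label{tab:four}
\end{table}

\begin{proof}
We split according to the number of edges of $H$.

\medskip\noindent\textbf{Case 1: at most four edges.} Both sides of~\eqref{eq:four} are unchanged when all edges are reversed. Table~\ref{tab:four} verifies~\eqref{eq:four} for each $H$, up to isomorphism and reversal.

To see that the table is complete, note that there are nine possible underlying graphs. Each of the first three has only one orientation. Call a vertex \emph{passing} if its in-degree and out-degree are both $1$. A path with two or three edges is determined by its number of passing vertices. In a $4$-cycle there are no passing vertices, two opposite ones, two adjacent ones, or four. In a star, either all three edges agree in direction at the centre or exactly two do. A triangle is cyclic or transitive. Finally, we may assume that a pendant edge points away from its triangle. It then starts at a vertex of a cyclic triangle, or at one of the three vertices of a transitive triangle.

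\medskip\noindent\textbf{Case 2: five edges.} Let $\{u,w\}$ be the non-edge and let $x\to y$ be the edge on the other two vertices. Put $k=T_3(H)$, and let $m$ be the number of vertices in the class $M$ of $\{u,w\}$.

The edge $\{x,y\}$ scores $12$ if $k=2$, and $0$ otherwise. The edge $\{x,u\}$ sees $y$ in $T$ or $Z$, and $w$ in $S_x$ or $B_x$. So it scores $6$ if the triangle $xyu$ is transitive and $x$ lies in the class $M$ of $\{u,w\}$, and $0$ otherwise. Hence the four edges between $\{x,y\}$ and $\{u,w\}$ score $6km$ in total. The non-edge scores $0$ if $m\geq1$, and at most $20$ if $m=0$.

If $k=0$, then $y\to u\to x$ and $y\to w\to x$. The non-edge sees $(C^+,C^-)$, and $s(H)=-12$. If $k=1$, then $u$ and $w$ are attached to $\{x,y\}$ in different ways, so $m\geq1$ and $s(H)=6m\leq12$. If $k=2$, then $s(H)\leq12+\max\{24,20\}=36$. In each case $s(H)\leq24k-12$.

\medskip\noindent\textbf{Case 3: six edges.} Again put $k=T_3(H)$. Some vertex has two out-neighbours, so $1\leq k\leq4$. An edge scores $12$ if both of its triangles are transitive, and $0$ otherwise. Any two triangles share exactly one edge, so $s(H)=12\binom k2\leq24(k-1)<24k-12$.
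\end{proof}

\section{Proof of the theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Sum~\eqref{eq:expand} over all pairs $e$ of vertices of $G$. There are $3\binom n3$ terms with $u=w$, and each is at most $23$. Group the other terms by the set $X=e\cup\{u,w\}$. The classes of $u$ and $w$ are the same in $G[X]$ as in $G$, so the terms belonging to $X$ add up to $2s(G[X])$. Since each $Q_e$ is a sum of squares,
\[
0\leq\sum_eQ_e\leq2\sum_{|X|=4}s(G[X])+69\binom n3.
\]
Every triple lies in $n-3$ of the sets $X$, and $12\binom n4=3(n-3)\binom n3$. Lemma~\ref{lem:four} therefore gives
\[
\sum_{|X|=4}s(G[X])\leq(n-3)\binom n3\bigl(24\,t(G)+27\,i(G)-3\bigr).
\]
Combining the two inequalities and dividing by $54(n-3)\binom n3$ yields~\eqref{eq:main}. Together with Observation~\ref{obs:blowup}, this shows that $\tau(n)\to\frac19$.
\end{proof}

\section{Concluding remarks}\label{sec:concluding}

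Most of the coefficients can be read off from the extremal construction. Give the first square in~\eqref{eq:edge} an unknown weight $\nu$, and replace~\eqref{eq:nonedge} by
\[
a(2O-C^+-C^-)^2+b(C^+-C^-)^2+2c(C^+-C^-)\sigma+\lambda\sigma^2+\mu\delta^2.
\]
The graphs in rows 1, 4, 6, 12 and 17 of Table~\ref{tab:four} are \emph{sharp} in the sense of~\cite{GGHLM}: they occur in $\mathcal B_n$, or do so once a single edge is deleted. Asking for equality in these rows gives
\[
24a=96,\quad \lambda+\mu-2a=15,\quad 3\nu-6a=15,\quad a-b=-12,\quad -c=-12.
\]
Thus $a=4$, $b=16$, $c=12$, $\nu=13$ and $\lambda+\mu=23$. Taking $\lambda=14$ takes care of row 15. The last two squares in~\eqref{eq:edge} do not affect the five rows above, and are there to handle rows 9, 14 and 16.

The paper~\cite{GGHLM} also contains a stability theorem and a description of the extremal graphs for large $n$, which we have not reproved. Their proofs use the certificate of~\cite{GGHLM} only to show that nearly extremal graphs have few copies of $K_4$. This step follows from~\eqref{eq:main}. Indeed, $t(G)+i(G)\leq\frac19+\varepsilon$ implies $t(G)\leq9\varepsilon+O(1/n)$, and every orientation of $K_4$ contains a transitive triangle. Those proofs also rely on a flag algebra inequality from~\cite{DHMNS}.

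Finally, one may ask for the least $\kappa$ such that $\kappa\,t(G)+i(G)\geq\frac19-o_n(1)$ for all oriented graphs $G$. Theorem~\ref{main} gives $\kappa\leq\frac89$. As noted in~\cite{GGHLM}, two disjoint random tournaments of equal order have $i(G)=0$ and $t(G)\to\frac3{16}$, so $\kappa\geq\frac{16}{27}$.

\end{document}
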